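\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{case}{Case}

\newlist{claims}{enumerate}{1}
\setlist[claims]{label=\textup{(\arabic{lemma}.\arabic*)},itemsep=1mm,leftmargin=*}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\title{Outerplanar drawings with equally spaced slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knauer, Micek and Walczak showed that an outerplanar graph with maximum degree at most $\Delta$, where $\Delta\ge4$, can be drawn outerplanarly with straight edges of at most $\Delta-1$ slopes.
We give a short proof of this theorem.
Each block is drawn by a single recursion with three cases, which is the same for all $\Delta\ge4$, and the blocks are then rotated and shrunk into place.
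The slopes are equally spaced, so the drawings also have angular resolution at least $\pi/(\Delta-1)$, which is best possible.
\end{abstract}

\maketitle

\section{Introduction}

In a \emph{straight-line drawing} of a graph, the vertices are distinct points of the plane, and each edge is the segment between its ends and contains no further vertex.
The drawing is \emph{planar} if edges meet only in common ends, and it is \emph{outerplanar} if in addition the unbounded face is incident to every vertex.
Two edges have the same \emph{slope} if they are parallel.
The least number of slopes in a straight-line drawing of a graph is its \emph{slope number}, first considered by Wade and Chu \cite{WC}.
Admitting only planar or only outerplanar drawings gives the \emph{planar} and the \emph{outerplanar slope number}.

The slope number is not bounded by any function of the maximum degree $\Delta$, as shown by Bar\'at, Matou\v{s}ek and Wood \cite{BMW} and by Pach and P\'alv\"olgyi \cite{PP}.
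Dujmovi\'c, Eppstein, Suderman and Wood \cite{DESW} asked whether such a function exists for planar drawings, and Keszegh, Pach and P\'alv\"olgyi \cite{KPP} found an exponential one.
Better bounds are available for small treewidth: Jel\'{\i}nek et al.\ \cite{JJK} obtained $O(\Delta^5)$ for planar partial $3$-trees, and Lenhart, Liotta, Mondal and Nishat \cite{LLMN} obtained $2\Delta$ for partial $2$-trees.
For outerplanar drawings, the exact answer is due to Knauer, Micek and Walczak \cite{KMW}.
The purpose of this note is to give a simpler proof of their theorem.

\begin{mainthm}
Let $\Delta\ge4$, and let $G$ be an outerplanar graph with no vertex of degree greater than $\Delta$.
Then $G$ has an outerplanar straight-line drawing with at most $\Delta-1$ slopes.
\end{mainthm}

Our drawing, like that of \cite{KMW}, keeps the cyclic orders of edges of any given outerplanar drawing.
Its slopes are the multiples of $\pi/(\Delta-1)$.
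In particular its \emph{angular resolution}, the smallest angle between two edges with a common end, is at least $\pi/(\Delta-1)$.

Neither bound can be improved.
Attach $\Delta-2$ leaves to every vertex of an $m$-cycle.
For $m=2\Delta-3$, this graph has outerplanar slope number at least $\Delta-1$ \cite{KMW}.
Moreover, in an outerplanar drawing the leaves lie outside the cycle, so they divide its outside angles, which sum to $(m+2)\pi$, into $m(\Delta-1)$ parts.
The average part tends to $\pi/(\Delta-1)$ as $m$ grows.

The proof in \cite{KMW} singles out the horizontal slope and removes whole fans of edges at a time.
This leads to a simultaneous induction over subgraphs with one, two and arbitrarily many roots, with special subcases for horizontal edges at a root, and to a second induction for $\Delta=4$.
With equally spaced slopes, every partial drawing can be rotated.
We can therefore remove one edge at a time, work only with subgraphs that have two roots, and leave the cut-vertices to the end.
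The value of $\Delta$ affects only a few numerical estimates.
The price is that our coordinates are in general irrational, whereas the algorithm of \cite{KMW} computes with rationals.

Several ingredients come from earlier work.
From \cite{KMW} we take the idea of bounding regions that depend on the degrees of the roots, and the shrinking of both sides of a bridge.
Malitz and Papakostas \cite{MP} drew triangulated outerplanar graphs with similar isosceles triangles as inner faces to obtain angular resolution $\Omega(1/\Delta)$, and we use faces of that kind too; see Garg and Tamassia \cite{GT} for further constructions with high angular resolution.
Equally spaced slopes were used in \cite{KPP} to rotate blocks about cut-vertices in drawings with bends.
The main point here is that the isosceles construction stays planar with base angle as large as $\pi/(\Delta-1)$, also in the presence of long faces and cut-vertices.

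\section{Basic definitions}

Fix $\Delta\ge4$.
All graphs below have maximum degree at most $\Delta$.
We identify the plane with $\mathbb{C}$ and put
\[
\theta=\frac{\pi}{\Delta-1},\qquad \omega=e^{\ii\theta},\qquad \rho=\frac{1}{2\cos\theta}.
\]
\emph{Direction $j$} is the direction of $\omega^j$.
There are $2\Delta-2$ directions, and they determine a set $S$ of $\Delta-1$ slopes.
Direction $0$ points right and direction $\Delta-1$ points left.
Since $\rho\omega+\rho\omega^{-1}=1$, the point $\rho\omega$ is the apex of an isosceles triangle with base $[0,1]$ and base angles $\theta$.
We write $z^*=1-\bar z$ for the reflection in the axis of this triangle.

A \emph{chain} is a graph with an ordering $x_1,\ldots,x_n$ of its vertices, $n\ge2$, that contains the path $x_1\ldots x_n$ and has no two edges $x_hx_k$ and $x_jx_l$ with $h<j<k<l$.
Its \emph{roots} are $u=x_1$ and $v=x_n$.
Any two or more consecutive vertices of a chain induce a chain.

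\begin{lemma}\label{lem:split}
Let $H$ be a chain with roots $u$ and $v$.
\begin{claims}
\item\label{split:bridge}
Every bridge of $H$ has the form $x_jx_{j+1}$, and its removal leaves the subgraphs induced on $x_1,\ldots,x_j$ and on $x_{j+1},\ldots,x_n$.
\item\label{split:vertex}
If $n\ge3$, then for some $w=x_j$ with $1<j<n$, the graph $H$ is the union of the chain induced on $x_1,\ldots,x_j$, the chain induced on $x_j,\ldots,x_n$, and the edge $uv$ if it is present.
\end{claims}
\end{lemma}

\begin{proof}
A bridge belongs to every spanning tree, in particular to the path $x_1\ldots x_n$, and this gives \ref{split:bridge}.
For \ref{split:vertex}, let $w$ be the last neighbor of $u$ other than $v$.
An edge from a vertex before $w$ to a vertex after $w$ must start at $u$, as otherwise it forms a forbidden pair with $uw$.
By the choice of $w$, it ends at $v$.
\end{proof}

We use two standard facts.
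First, in an outerplanar drawing, every block is either a single edge or bounded by a cycle through all its vertices, and the rest of the graph lies outside that cycle.
Numbering the vertices clockwise along the cycle, from any starting point, turns the block into a chain in which the neighbors of each vertex, listed by decreasing index, appear counterclockwise around it.
Second, in a planar drawing of a connected graph, the cyclic orders of edges at the vertices determine the boundary walks of the faces.

\section{Bounding regions}

For $1\le d\le\Delta$, define the cone
\[
C_d=\bigl\{te^{\ii\varphi}\colon t\ge0,\ -\tfrac12\theta<\varphi<(d-\tfrac12)\theta\bigr\}.
\]
We call $p+\omega^jC_d$ the \emph{cone of directions $j,\ldots,j+d-1$ at $p$}.
It reaches $\theta/2$ beyond the first and the last of these directions, and $p$ is the only point of its boundary that it contains.
Consequently,
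\begin{equation}\label{eq:disjoint}
\text{cones of disjoint sets of directions at $p$ have only $p$ in common.}
\end{equation}
The reflected cone $C_d^*$ is the cone of directions $\Delta-d,\ldots,\Delta-1$ at the point $1$.

We measure the signed distance from the line that bisects directions $k$ and $k+1$ at the origin by the real-linear function
\[
\ell_k(z)=\frac{\operatorname{Im}\bigl(z\,e^{-\ii(k+1/2)\theta}\bigr)}{\sin(\theta/2)}.
\]
Directly from the definition,
\begin{gather}
\ell_{-1}(1)=1,\qquad \ell_0(1)=-1,\qquad \ell_1(1)=-1-2\cos\theta\le-2,\label{eq:values}\\
\ell_k(\omega z)=\ell_{k-1}(z),\qquad \ell_{-1}(z)=1+\ell_0(z^*),\label{eq:rules}\\
C_d\setminus\{0\}=\{z\colon \ell_{-1}(z)>0>\ell_{d-1}(z)\}\quad\text{for $d\le\Delta-1$}.\label{eq:cone}
\end{gather}

We now define the \emph{bounding regions} $B_1,\ldots,B_\Delta$.
If $\Delta=4$, then $B_d=C_d$.
If $\Delta\ge5$, then $B_d$ consists of the points $z\in C_d$ such that
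\begin{equation}\label{eq:caps}
\ell_k(z)<\rho^kc_{d-k}\quad\text{for $k=0,1,2$},\qquad\text{where}\quad
c_j=\begin{cases}2&\text{if $j\le2$},\\ 5/2&\text{if $j\ge3$},\end{cases}
\end{equation}
and such that, when $d=1$, also $\ell_{-1}(z)<2$.
The only numerical facts we need are that $\rho^2=\frac12$ for $\Delta=5$ and $\rho^2<\frac25$ for $\Delta\ge6$; the latter holds because $\cos\frac\pi5>\frac45$.
In both cases $\rho<\frac57$.

A chain whose roots are placed at $0$ and $1$ and have degrees $d$ and $d'$ will be drawn in $B_d\cap B_{d'}^*$.
The next lemma shows that the maps used in the recursion respect these regions.
All subscripts of $B$ range over $1,\ldots,\Delta$.

\begin{lemma}\label{lem:regions}
The following statements hold, the last three for $d\ge2$.
\begin{claims}
\item\label{reg:scale}
$B_d$ contains $0$ and a neighborhood of every point of $(0,1]$, and $\eps B_d\subseteq B_d$ for $0<\eps\le1$.
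\item\label{reg:left}
If $z\in B_{d-1}\cap B_a^*$ for some $a$, then $\rho\omega z\in B_d$.
\item\label{reg:half}
If $z\in B_b$ with $b\le\Delta-2$, then $\frac12(1+z)\in B_d$.
\item\label{reg:right}
If $z\in B_b\cap B_{b'}^*$ with $b,b'\le\Delta-1$, then $\rho\omega+\rho\omega^{-1}z\in B_d$.
\end{claims}
\end{lemma}

\begin{proof}
The region $B_d$ is cut out of $C_d$ by strict linear inequalities that hold at both $0$ and $1$.
This gives \ref{reg:scale}.

For \ref{reg:left}, note that $\rho\omega C_{d-1}\subseteq C_d$, which settles the case $\Delta=4$.
Let $\Delta\ge5$.
By \eqref{eq:rules}, we have $\ell_k(\rho\omega z)=\rho\,\ell_{k-1}(z)$.
For $k=1,2$, this is less than $\rho^kc_{d-k}$, because $z\in B_{d-1}$.
For $k=0$ and $d=2$, it is less than $2\rho<c_2$, because $z\in B_1$.
For $k=0$ and $d\ge3$, it equals $\rho(1+\ell_0(z^*))<\frac72\rho<c_d$, because $z^*\in B_a$.

To prove \ref{reg:half} and \ref{reg:right}, we show that the point $p$ in question satisfies
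\begin{equation}\label{eq:goal}
\ell_{-1}(p)>0,\qquad \ell_1(p)<0,\qquad\text{and, if $\Delta\ge5$,}\quad\ell_0(p)<2.
\end{equation}
This is enough.
Indeed, by \eqref{eq:cone}, the first two inequalities put $p$ in $C_2$, hence in $C_d$ and in $C_3$.
So $\ell_2(p)<0$ as well, and all the conditions defining $B_d$ hold.

In \ref{reg:half}, we have $\ell_{-1}(z)\ge0$ by \eqref{eq:cone}.
We also have $\ell_1(z)<2$: if $\Delta=4$, then $z\in C_2$ and so $\ell_1(z)\le0$, while if $\Delta\ge5$, then $\ell_1(z)<\frac52\rho<2$.
Finally, $\ell_0(z)<\frac52$ if $\Delta\ge5$.
Averaging these three bounds with the values in \eqref{eq:values} gives \eqref{eq:goal}.

In \ref{reg:right}, we have $p^*=\rho\omega z^*$ and $z^*\in C_{\Delta-1}$, so \eqref{eq:rules} and \eqref{eq:cone} give
\[
\ell_{-1}(p)=1+\ell_0(p^*)=1+\rho\,\ell_{-1}(z^*)\ge1.
\]
Next, $\ell_1(p)=\rho(\ell_2(z)-1)$ by \eqref{eq:values} and \eqref{eq:rules}, so we need $\ell_2(z)<1$.
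If $\Delta=4$, then $z\in C_3$ and so $\ell_2(z)\le0$.
If $\Delta=5$, then $b\le4$ and so $\ell_2(z)<2\rho^2=1$.
If $\Delta\ge6$, then $\ell_2(z)<\frac52\rho^2<1$.
Finally, for $\Delta\ge5$,
\[
\ell_0(p)=\rho(1+\ell_1(z))<\rho+\tfrac52\rho^2<\tfrac57+\tfrac54<2.\qedhere
\]
\end{proof}

\section{The drawing}

We first draw chains and then assemble an arbitrary outerplanar graph from its blocks.
In a drawing of a chain, the \emph{outer angle} at $x_j$, for $1<j<n$, is the angle that goes counterclockwise from the edge $x_jx_{j+1}$ to the edge $x_jx_{j-1}$.

\begin{lemma}\label{lem:chain}
Let $H$ be a chain whose roots $u$ and $v$ have degrees $d$ and $d'$, respectively.
Then $H$ has a planar straight-line drawing with slopes in $S$, with $u=0$ and $v=1$, and with the following properties.
\begin{claims}
\item\label{ch:order}
Listed by decreasing index, the neighbors of $u$ lie in directions $0,\ldots,d-1$ from $u$, those of $v$ lie in directions $\Delta-d',\ldots,\Delta-1$ from $v$, and those of any other vertex appear counterclockwise around it.
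\item\label{ch:angle}
The outer angle at each vertex $x\ne u,v$ is at least $(\Delta+1-\deg x)\theta$.
\item\label{ch:region}
The drawing is contained in $B_d\cap B_{d'}^*$.
\end{claims}
\end{lemma}

\begin{figure}[t]
\centering
\newcommand{\bump}{\filldraw[fill=black!15] (0,0)--(0.15,0.33)--(0.85,0.33)--(1,0)--cycle;}
\begin{tikzpicture}[scale=1.2]
\begin{scope}
  \begin{scope}[scale=0.6]\bump\end{scope}
  \begin{scope}[shift={(2.4,0)},scale=0.6]\bump\end{scope}
  \draw[thick] (0.6,0)--(2.4,0);
  \foreach \s/\t in {0/u,0.6/x,2.4/y,3/v}{\fill (\s,0) circle (1.3pt); \node[below] at (\s,0) {$\t$};}
  \node at (0.3,0.42) {$X$}; \node at (2.7,0.42) {$Y$};
\end{scope}
\begin{scope}[shift={(4,0)}]
  \begin{scope}[scale=1.5]\bump\end{scope}
  \begin{scope}[shift={(1.5,0)},scale=1.5]\bump\end{scope}
  \foreach \s/\t in {0/u,1.5/w,3/v}{\fill (\s,0) circle (1.3pt); \node[below] at (\s,0) {$\t$};}
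  \node at (0.75,0.25) {$X$}; \node at (2.25,0.25) {$Y$};
\end{scope}
\begin{scope}[shift={(8,0)}]
  \begin{scope}[rotate=30,scale=1.732]\bump\end{scope}
  \begin{scope}[shift={(1.5,0.866)},rotate=-30,scale=1.732]\bump\end{scope}
  \draw[thick] (0,0)--(3,0);
  \foreach \s/\t in {0/u,3/v}{\fill (\s,0) circle (1.3pt); \node[below] at (\s,0) {$\t$};}
  \fill (1.5,0.866) circle (1.3pt); \node[below] at (1.5,0.82) {$w$};
  \node at (0.61,0.68) {$X$}; \node at (2.39,0.68) {$Y$};
  \node at (0.7,0.17) {$\theta$}; \node at (2.3,0.17) {$\theta$};
\end{scope}
\end{tikzpicture}
\caption{Cases 1, 2 and 3 in the proof of Lemma \ref{lem:chain}.
The gray shapes stand schematically for the chains drawn by induction.}
\label{fig:cases}
\end{figure}

\begin{proof}
We use induction on the number of vertices; see Figure \ref{fig:cases}.
Drawings of smaller chains will only be translated, scaled and rotated by multiples of $\theta$, so their slopes stay in $S$.
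By \ref{ch:order} and \ref{ch:region}, such a drawing lies, at each of its roots, in the cone of the directions of its edges at that root.
This lets us verify planarity by \eqref{eq:disjoint}.
Properties \ref{ch:order} and \ref{ch:angle} are inherited at all non-root vertices of the smaller chains.
Each of the three constructions is symmetric under reversing the chain and applying $z\mapsto z^*$, so of \ref{ch:region} we only check containment in $B_d$.

\begin{case}
\textit{$H$ has a bridge.}

By \ref{split:bridge}, the bridge $xy$ joins an initial part $X$, which ends at $x$, to a final part $Y$, which starts at $y$.
Each part is a chain or a single vertex.
Choose a small $\eps>0$.
If $X$ is a chain, scale its drawing so that $u=0$ and $x=\eps$; otherwise put $x=u=0$.
Place $Y$ symmetrically, with $v=1$.
For $\eps$ small enough, $X$ and $Y$ are disjoint.

Suppose that $X$ is a chain with $a\le\Delta-1$ edges at $x$.
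These edges have directions $\Delta-a,\ldots,\Delta-1$, and the bridge leaves $x$ in direction $0$.
Hence the bridge meets $X$ only in $x$, and the outer angle at $x$ is $(\Delta-a)\theta=(\Delta+1-\deg x)\theta$.
The situation at $y$ is symmetric.
Thus the drawing is planar and satisfies \ref{ch:order} and \ref{ch:angle}.
By \ref{reg:scale}, the region $B_d$ contains $X$, the bridge and, for $\eps$ small enough, $Y$.
\end{case}

In the remaining cases $H$ has no bridge, so $n\ge3$ and $d,d'\ge2$.
Let $w$ be given by \ref{split:vertex}, let $X$ be the chain from $u$ to $w$, and let $Y$ be the chain from $w$ to $v$.
Let $a$ and $b$ be the degrees of $w$ in $X$ and $Y$, so that $a,b\ge1$ and $a+b=\deg w\le\Delta$.

\begin{case}
\textit{$H$ has no bridge, and $uv$ is not an edge.}

Apply $z\mapsto\frac12z$ to the drawing of $X$ and $z\mapsto\frac12(1+z)$ to the drawing of $Y$.
At $w=\frac12$, the edges of $Y$ have directions $0,\ldots,b-1$, and those of $X$ have directions $\Delta-a,\ldots,\Delta-1$.
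These sets are disjoint, so $X$ and $Y$ meet only in $w$.
The outer angle at $w$ is $(\Delta+1-a-b)\theta$, and \ref{ch:order} and \ref{ch:angle} follow.
As $H$ has no bridge, we have $a,b\ge2$ and hence $a,b\le\Delta-2$.
So $B_d$ contains $X$ by \ref{reg:scale} and $Y$ by \ref{reg:half}.
\end{case}

\begin{case}
\textit{$H$ has no bridge, and $uv$ is an edge.}

Apply $z\mapsto\rho\omega z$ to the drawing of $X$ and $z\mapsto\rho\omega+\rho\omega^{-1}z$ to the drawing of $Y$, and draw $uv$ as $[0,1]$.
At $u$, the edges of $X$ have directions $1,\ldots,d-1$, so $X$ meets $uv$ only in $u$.
Symmetrically, $Y$ meets $uv$ only in $v$.
At $w=\rho\omega$, the edges of $Y$ have directions $-1,\ldots,b-2$, and those of $X$ have directions $\Delta-a+1,\ldots,\Delta$.
The $\Delta+2$ directions $-1,\ldots,\Delta$ are distinct because $\Delta\ge4$.
So the two sets are disjoint, and $X$ and $Y$ meet only in $w$.
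The outer angle at $w$ is $(\Delta+3-a-b)\theta$, and \ref{ch:order} and \ref{ch:angle} follow.
The roots of $X$ have degrees $d-1$ and $a$, and those of $Y$ have degrees $b$ and $d'-1$, all at most $\Delta-1$.
So $B_d$ contains $uv$ by \ref{reg:scale}, $X$ by \ref{reg:left}, and $Y$ by \ref{reg:right}.\qedhere
\end{case}
\end{proof}

\begin{lemma}\label{lem:graph}
Let $G$ be a connected graph given with an outerplanar drawing.
Let $e_1,\ldots,e_d$, $d\ge1$, be the edges at a vertex $r$ in counterclockwise order, where the angle from $e_d$ to $e_1$ lies in the outer face.
Then $G$ has a planar straight-line drawing in $C_d$ with slopes in $S$ and with the given cyclic order of edges at every vertex, in which $r=0$ and $e_1,\ldots,e_d$ have directions $0,\ldots,d-1$.
\end{lemma}

\begin{proof}
We use induction on the number of edges.
Let $H$ be the block containing $e_1$, viewed as a chain by numbering its vertices clockwise from $r$.
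Its edges at $r$ are $e_1,\ldots,e_a$ for some $a$, and $e_1$ joins its roots.
Draw $H$ by Lemma \ref{lem:chain}.
This drawing lies in $C_a\subseteq C_d$, and by \ref{ch:order} it has the given cyclic orders.

For each vertex $w$ of $H$, let $G_w$ be the component of $G-E(H)$ that contains $w$.
These graphs are pairwise disjoint, and together with $H$ they cover $G$.
In the given drawing, the edges of $G_w$ at $w$ all lie in the one angle of $H$ at $w$ that faces the outside of $H$.
There are at most $\Delta-\deg_Hw$ of them.
In the new drawing of $H$, at least that many directions point strictly into the corresponding angle.
This follows from \ref{ch:angle} if $w$ is not a root, and from \ref{ch:order} and $2\Delta-2\ge\Delta$ if it is.

Whenever $G_w$ has an edge, draw it by induction with $w$ in the role of $r$, starting the list of edges just after the angle of $G_w$ that contains $H$.
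That angle lies in the outer face of $G_w$, because the other vertices of $H$ lie on the outer face of $G$.
Move the drawing of $G_w$ to $w$, and rotate it so that its edges at $w$ take the first of the available directions in counterclockwise order.
By \eqref{eq:disjoint}, it meets the edges of $H$ at $w$ only in $w$.
In particular, $e_{a+1},\ldots,e_d$ get directions $a,\ldots,d-1$, so $G_r$ lies in $C_d$.

Finally, choose pairwise disjoint discs centered at the vertices of $H$, so small that each meets only the edges of $H$ at its center, and each except the one at $r$ lies in $C_d$.
Shrinking every $G_w$ towards $w$ until it fits in its disc completes the drawing.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Components can be drawn side by side, so assume that $G$ is connected and has an edge.
Fix an outerplanar drawing of $G$, a vertex $r$, and an angle at $r$ in the outer face, and apply Lemma \ref{lem:graph}.
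The new drawing is planar and uses only the $\Delta-1$ slopes of $S$.
It has the same cyclic orders as the old one, hence the same facial walks.
In particular, the face containing the angle from $e_d$ to $e_1$ is still incident to every vertex.
This face is unbounded, because the ray from $r$ in direction $-1$ starts in that angle and meets $C_d$ only in $r$.
Thus the drawing is outerplanar.
\end{proof}

\end{document}
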